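# Quantum relativistic Toda chain beyond roots of unity: tropical isospectrality, Lyapunov exponents and density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isospectrality problem for the periodic quantum relativistic Toda chain built on unitary Weyl pairs, when Weyl's parameter $q$ is any point of the unit circle other than a root of unity. The length, the coupling and the inhomogeneities are arbitrary. The classical counterpart of such a chain is tropical. The joint spectrum of the Hamiltonians, in the Banach algebra they generate, is the set on which the Lyapunov exponents of Baxter's equation do not exceed an explicit piecewise linear function. The joint density of states is the equilibrium measure of this set. Two chains are isospectral if and only if their tropical Hamiltonians coincide. The same measure describes the eigenvalues of the $N$-state chains when the roots of unity tend to $q$. For the homogeneous chain we also find all approximate joint eigenvalues.

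## Introduction

The relativistic Toda chain [1] is one of the basic integrable models with a local Weyl algebra of observables. Its spectral theory depends on the representation of this algebra. Positive unbounded generators lead to the modular double [2]. Unitary generators lead to a finite spin chain if $q$ is a primitive $N$th root of unity.

Pakuliak and Sergeev [3] posed the isospectrality problem for the spin chain: which inhomogeneities give the same spectrum of the transfer matrix? Their answer involves the classical integrable system formed by the $N$th powers of the Weyl elements. They constructed an $(M-1)$-parameter family of solitonic chains isospectral to the homogeneous chain of length $M$. The functional relations of [4, 5] and the separation of variables of [6, 7] describe the spectrum for generic inhomogeneities, even for the more general Bazhanov–Stroganov chain.

All these results need a root of unity. At the other points of the unit circle the Hamiltonians are still bounded commuting operators. But the center of the Weyl algebra is trivial there, so the classical system disappears. The Hamiltonians are in general not normal, so the spectral theorem does not apply either.

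For $M=2$ the problem reduces to the almost Mathieu operator with complex parameters, cf. [8]. In the self-adjoint case its spectrum is the set where the Lyapunov exponent is minimal [9, 10]. Non-self-adjoint deformations are studied in [11, 12], and the sum of two Weyl elements in [13]. To our knowledge, the joint spectrum has not been determined for any $M\ge3$.

Here we extend isospectrality from the roots of unity to the rest of the unit circle, for every $M$. We impose no arithmetic condition on $q$ and no genericity condition on the parameters. The classical Hamiltonians are replaced by their tropical versions, of the kind known for the ultradiscrete Toda lattice [14]. They determine the joint spectrum and the joint density of states, and they can be recovered from either. This is our main result, Proposition 7. It includes degenerate tropical spectral curves, and the curve of the homogeneous chain is one of them. Proposition 6 adds a statement at roots of unity: chains with different classical spectral curves have the same limiting distribution of eigenvalues, for most phases of the inhomogeneities, as soon as their tropical Hamiltonians agree.

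Several of our tools are borrowed. Fusion and its truncation are standard [15, 4, 6]. Rational approximation of cocycles follows Avila [10], and we use the continuity theorem of Avila, Jitomirskaya and Sadel [16]. Potential theory was applied to preimages under sequences of polynomial maps in [17]. The variation of a plurisubharmonic envelope in Section 4 is an idea of Berman and Boucksom [18].

We treat in turn the model and its tropical counterpart, the fused transfer matrices, the approximation by roots of unity, the isospectrality problem and the homogeneous chain. The appendices contain the combinatorics and the facts quoted from pluripotential theory.

## 1. Formulation of the model

This section defines the quantum chain, its tropical counterpart and the spectral data to be computed.

### 1.1. $L$-operators

Fix $M\ge2$, $|q|=1$ and nonzero complex numbers $\kappa$, $u_m$, $w_m$, where $m\in\mathbb Z_M$. Put $\mathbf u_m=u_mU_m$ and $\mathbf w_m=w_mW_m$. Here $U_m,W_m$ are unitary, operators at different sites commute, and
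$$\mathbf u_m\mathbf w_m=q\,\mathbf w_m\mathbf u_m .\tag{1}$$
The local $L$-operator is
$$\ell_m(z)=\begin{pmatrix}1+\kappa z\,\mathbf u_m\mathbf w_m& z\,\mathbf u_m\\ \mathbf w_m&0\end{pmatrix}.\tag{2}$$
It is the operator of [3] with $z=1/\lambda$, after a constant phase is absorbed in $u_m$ and $\kappa$.

If $q$ is a primitive $N$th root of unity, $N\ge2$, then $U_m,W_m$ are the $N\times N$ clock and shift matrices, with $U_m^N=W_m^N=1$.

We call $q$ *irrational* if it is not a root of unity. Then $U_m,W_m$ generate the $M$th tensor power $\mathcal A$ of the irrational rotation $C^*$-algebra. This algebra is simple, so norms and spectra do not depend on the representation. It has a trace $\tau$ which vanishes on all nontrivial monomials, and its weak closure in the trace representation is a $\mathrm{II}_1$ factor.

### 1.2. Transfer matrix

The transfer matrix is
$$\mathbf t(z)=\operatorname{tr}\,\ell_1(z)\cdots\ell_M(z)=1+\sum_{k=1}^Mz^k\mathbf t_k,\qquad \mathbf t_M=\kappa^M\prod_m\mathbf u_m\mathbf w_m .\tag{3}$$
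The Hamiltonians $\mathbf t=(\mathbf t_1,\dots,\mathbf t_M)$ commute. This follows from the six-vertex intertwining relation [3, §1.2], which uses only (1) and so holds for every $q$.

### 1.3. Classical and tropical counterparts

Take a ring with vertices $m\in\mathbb Z_M$ and edges $b_m$ joining $m$ to $m+1$. Attach a pendant edge $a_m$ to each vertex $m$. A *matching* of this graph is a set of pairwise disjoint edges.

Regard $a_m,b_m$ also as commuting variables. Let $h_k(a,b)$ be the sum, over matchings with $k$ edges, of the products of these variables. Expansion of the trace gives
$$\operatorname{tr}\prod_{m=1}^M\begin{pmatrix}1+Za_m&Zx_m\\y_m&0\end{pmatrix}=\sum_{k=0}^MZ^kh_k(a,b),\qquad b_m=x_my_{m+1}.\tag{4}$$
Thus $h=(h_1,\dots,h_M)$ are the classical Hamiltonians.

Give the edges $a_m$ and $b_m$ the weights
$$\alpha_m=\log|\kappa u_mw_m|,\qquad\beta_m=\log|u_mw_{m+1}| .\tag{5}$$
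The *tropical Hamiltonian* $H_k$ is the largest total weight of a matching with $k$ edges. In particular $H_0=0$ and $H_M=\sum\alpha_m$. Put $\beta=\sum\beta_m=H_M-M\log|\kappa|$ and
$$E(r)=\max\Big\{0,\ H_1+r,\ \dots,\ H_M+Mr,\ \tfrac12(\beta+Mr)\Big\},\qquad r\in\mathbb R.\tag{6}$$
The points where the slope of $E$ changes will be called its *corners*.

**Proposition 1.**

(a) *$E(r)$ is the maximum of $\sum_m[i_m(\alpha_m+r)+j_m(\beta_m+r)]$ over real $i_m,j_m\ge0$ with $j_{m-1}+i_m+j_m\le1$.*

(b) *For each $k=0,\dots,M$ there is a corner $r$ with $E(r)=H_k+kr$. Hence $H_k=\min_r(E(r)-kr)$.*

(c) *Let $\xi=(\log|u_m|,\log|w_m|)_m\in\mathbb R^{2M}$ lie outside a certain finite union of hyperplanes. Then each $H_k$ is attained by a unique matching $\Gamma_k$. After the substitution $a_m=u_mw_m$, $b_m=u_mw_{m+1}$, the monomials of $\Gamma_1,\dots,\Gamma_M$ have linearly independent exponent vectors.*

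The proof is in Appendix A.

### 1.4. Spectrum and density of states

Let $q$ be irrational. The *joint spectrum* is the set of characters of the closed unital algebra generated by the Hamiltonians:
$$\Sigma=\{t\in\mathbb C^M:\ |P(t)|\le\|P(\mathbf t)\|\ \text{ for all polynomials }P\}.\tag{7}$$
It contains the set $\Sigma_{\rm ap}$ of *approximate joint eigenvalues*. These are the points $t$ for which $\sum_k(\mathbf t_k-t_k)^*(\mathbf t_k-t_k)$ is not invertible.

Multiplicities are described by the joint Brown measure of Schultz [19]. For commuting elements of a $\mathrm{II}_1$ factor she constructs a compactly supported probability measure $\nu$ on $\mathbb C^M$ whose image under every polynomial $P$ is the Brown measure of $P(\mathbf t)$. This image is supported in the spectrum of $P(\mathbf t)$. Therefore
$$\operatorname{supp}\nu\subset\Sigma,\qquad \tau\big(\log|P(\mathbf t)|\big)=\int\log|P|\,d\nu .\tag{8}$$
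We call $\nu$ the *density of states*. For matrices, the same formula defines the normalized counting measure of the joint eigenvalues.

## 2. The Baxter equation and fusion

In this section we bound the growth of solutions of Baxter's equation at every point of the joint spectrum.

### 2.1. Lyapunov exponents

For $t\in\mathbb C^M$ put $t(z)=1+\sum_kt_kz^k$ and $\Delta(z)=(-z/\kappa)^Mt_M$. Baxter's equation is
$$t(z)Q(z)=Q(qz)+\Delta(z/q)\,Q(z/q).$$
Its solutions are propagated by the matrices
$$B(z)=\begin{pmatrix}t(z)&-1\\ \Delta(z)&0\end{pmatrix},\qquad B_n(z)=B(q^{n-1}z)\cdots B(qz)B(z).$$
Define $D_{-1}=0$, $D_0=1$ and
$$D_{n+1}(z)=D_n(z)\,t(q^nz)-D_{n-1}(z)\,\Delta(q^{n-1}z).\tag{9}$$
These are polynomials in $z$ and $t$, and we write $D_n(z;t)$ when needed. By induction,
$$B_n(z)=\begin{pmatrix}D_n(z)&-D_{n-1}(qz)\\ \Delta(q^{n-1}z)D_{n-1}(z)&-\Delta(q^{n-1}z)D_{n-2}(qz)\end{pmatrix}.\tag{10}$$
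The Lyapunov exponent on the circle $|z|=e^r$ is
$$L(t;r)=\lim_{n\to\infty}\frac1n\int_0^1\log\|B_n(e^{r+2\pi ix})\|\,dx .$$
It depends on $q$ and $\kappa$, but not on the inhomogeneities. They enter the following two objects only through $E$:
$$K=\{t:\ L(t;r)\le E(r)\ \text{for all }r\},\qquad G(t)=\max_{r\text{ a corner of }E}\big(L(t;r)-E(r)\big).\tag{11}$$

### 2.2. Fused $L$-operators

We denote Gaussian binomial coefficients by $\binom nk_q$.

**Proposition 2.** *For every $q$ one has $D_n(z;\mathbf t)=\operatorname{tr}\,\ell^{(n)}_1(z)\cdots\ell_M^{(n)}(z)$, where for $0\le j,j'\le n$*
$$\ell^{(n)}(z)_{jj'}=q^{j'(j'-1)/2}\sum_{i=0}^{n-j-j'}\binom{n-j}{j'}_q\binom{n-j-j'}{i}_q\kappa^i(z\mathbf u)^{i+j'}\mathbf w^{i+j}.\tag{12}$$
*An empty sum is zero.*

*Proof.* Let $V$ have the basis $X,Y$. The rows of (2) define the substitution
$$X\mapsto f(z)=(1+\kappa z\mathbf u\mathbf w)X+z\mathbf uY,\qquad Y\mapsto g=\mathbf wX .$$
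Relation (1) gives
$$f(z)\otimes g-g\otimes f(qz)=-z\mathbf u\mathbf w\,(X\otimes Y-Y\otimes X).\tag{13}$$
Hence $\ell(z)\otimes\ell(qz)\otimes\dots\otimes\ell(q^{n-1}z)$, with the entries multiplied in this order, descends from $V^{\otimes n}$ to the space $V_n$ of forms of degree $n$ in commuting $X,Y$. The induced matrix $\ell^{(n)}(z)$ sends $X^{n-j}Y^j$ to $f(z)\cdots f(q^{n-j-1}z)\,g^j$.

To compute it, introduce a shift $S$ with $Sz=qzS$, commuting with everything else. Put
$$F_1=XS,\qquad F_2=z\mathbf uYS,\qquad F_3=\kappa z\mathbf u\mathbf wXS .$$
Then $f(z)\cdots f(q^{p-1}z)S^p=(F_1+F_2+F_3)^p$, and $F_kF_l=qF_lF_k$ for $k<l$. Moreover,
$$F_3^iF_2^{j'}=q^{j'(j'-1)/2}\kappa^i(z\mathbf u)^{i+j'}\mathbf w^iX^iY^{j'}S^{i+j'}.$$
The $q$-multinomial theorem now gives (12).

Entries at different sites commute. So the same construction applied to the monodromy matrix gives $\ell_1^{(n)}\cdots\ell^{(n)}_M$, and the factor $-z\mathbf u\mathbf w$ in (13) becomes $\boldsymbol\Delta(z)=(-z/\kappa)^M\mathbf t_M$. Denote the trace on $V_n$ by $\mathbf d_n$.

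The kernel of the multiplication $V_n\otimes V\to V_{n+1}$ is a copy of $V_{n-1}$, embedded by $p\mapsto pX\otimes Y-pY\otimes X$. By (13) it is invariant, and the trace on it is $\mathbf d_{n-1}\boldsymbol\Delta(q^{n-1}z)$. Therefore
$$\mathbf d_n\,\mathbf t(q^nz)=\mathbf d_{n+1}+\mathbf d_{n-1}\boldsymbol\Delta(q^{n-1}z).$$
This is (9), with $\mathbf d_0=1$ and $\mathbf d_1=\mathbf t(z)$. ∎

### 2.3. The tropical bound

**Proposition 3.** *If $q$ is irrational, then $\Sigma\subset K$.*

*Proof.* Up to a phase, $\binom pk_q$ is the coefficient of $x^k$ in $\prod_{j=0}^{p-1}(1+q^jx)$. So its modulus does not exceed the maximum modulus of this product on $|x|=1$.

The function $\log|1+x|$ has mean zero on the circle. For each $\varepsilon>0$ it has a continuous majorant with mean less than $\varepsilon$. Averages of a continuous function along an irrational rotation converge uniformly. Hence $|\binom pk_q|\le C_\varepsilon e^{\varepsilon p}$ for all $p,k$.

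By Proposition 2, $D_n(z;\mathbf t)$ is a sum over integers $i_m,j_m\ge0$ with $j_{m-1}+i_m+j_m\le n$. There are at most $(n+1)^{2M}$ terms. For $|z|=e^r$, each term is the product of a unitary, of $2M$ Gaussian binomials, and of
$$\exp\sum_m\big[i_m(\alpha_m+r)+j_m(\beta_m+r)\big]\le e^{nE(r)} .$$
The inequality is Proposition 1(a). Thus $\|D_n(z;\mathbf t)\|\le e^{nE(r)+o(n)}$ uniformly on the circle. By (7), the numbers $D_n(z;t)$ obey the same bound for $t\in\Sigma$. Formula (10) then gives $L(t;r)\le E(r)$. ∎

## 3. Approximation by roots of unity

The opposite inclusion will be obtained from the finite spin chains. Below, $C$ denotes constants independent of $N$.

### 3.1. Spectrum of the $N$-state chain

Let $q$ be a primitive $N$th root of unity. The trace of $B_N(z)$ is invariant under $z\mapsto qz$, so
$$\operatorname{tr}B_N(z)=\sum_{k=0}^MT_k(t)\,z^{Nk},\qquad T_0=1,\quad|T_M|=|t_M|^N .$$
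The components of $T=(T_1,\dots,T_M)$ have degree at most $N$. Their parts of degree $N$ are the coefficients of $\prod_{j=0}^{N-1}(t(q^jz)-1)$, which vanish together only at $t=0$. Hence $T:\mathbb C^M\to\mathbb C^M$ is proper of degree $N^M$, and $|T(t)|$ is comparable to $|t|^N$ at infinity.

The next statement is essentially known [4–7]. We prove it in the normalization needed here.

**Proposition 4.** *The joint eigenvalues of $\mathbf t$, counted with algebraic multiplicities, are the $N^M$ solutions of $T(t)=h(a,b)$, where*
$$a_m=(\kappa u_mw_m)^N,\qquad b_m=(-1)^{N-1}(u_mw_{m+1})^N.\tag{14}$$

*Proof.* Put $n=N$ in (12). The rows $j=0,N$ have nonzero entries only in the columns $j'=0,N$. This block is the matrix in (4), with $Z=z^N$, $x_m=(-1)^{N-1}u_m^N$ and $y_m=w_m^N$. For $0<j,j'<N$, formula (12) gives
$$\ell^{(N)}(z)_{jj'}=\frac{1-q^{-j}}{1-q^{-j'}}\,\big(-q^{-1}z\mathbf u\mathbf w\big)\,\ell^{(N-2)}(qz)_{j-1,j'-1}.$$
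The scalar fractions cancel in the trace of the product over the sites. Therefore
$$D_N(z;\mathbf t)=\sum_kz^{Nk}h_k(a,b)+\boldsymbol\Delta(z/q)\,D_{N-2}(qz;\mathbf t).$$
By (10), this says that $T(\mathbf t)=h(a,b)$.

The matrices $\mathbf t_k$ are polynomial in the parameters $\kappa^{-1}$, $\kappa u_m$ and $w_m$. At $\kappa^{-1}=0$ they are the elementary symmetric functions of the commuting matrices $(\kappa u_m)w_mU_mW_m$. Their joint spectrum is then simple if the numbers $|\kappa u_mw_m|$ are distinct. So it is simple for generic parameters, and the $N^M$ eigenvalues exhaust the fibre of $T$. Both multisets are continuous in the parameters, so they always agree. ∎

### 3.2. The limiting potential

From now on $q$ is irrational, and $q_N\to q$ is a sequence of primitive roots of unity of orders $N\to\infty$. The map $T$ and the Lyapunov exponent $L_N$ refer to $q_N$. Put
$$G_N(t)=\frac1N\log\max_{0\le k\le M}\big(|T_k(t)|\,e^{-NH_k}\big)\ \ge0 .$$

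We use the following theorem [16, Theorem 1.5]. The top Lyapunov exponent of an analytic matrix cocycle over a circle rotation, with values in $[-\infty,\infty)$, is jointly continuous in the cocycle and the frequency at every irrational frequency. The cocycle need not be invertible. Facts (F1)–(F5) are stated in Appendix B.

**Proposition 5.** *$G_N\to G$ uniformly on $\mathbb C^M$. The function $G$ is continuous, plurisubharmonic and nonnegative, $G-\log^+|t|$ is bounded, and $K=\{G=0\}$. The measure*
$$\mu=(dd^cG)^M\tag{15}$$
*is a probability measure. On its support, $L(t;r)=E(r)$ for all $r$.*

*Proof.* The number $NL_N(t;r)$ is the mean of $\log\rho(B_N(z))$ over $|z|=e^r$, where $\rho$ is the spectral radius. For a $2\times2$ matrix,
$$\max\big(\tfrac12|\operatorname{tr}|,|\det|^{1/2}\big)\le\rho\le|\operatorname{tr}|+|\det|^{1/2}.$$
Here $|\det B_N|=|\Delta|^N$ is constant on the circle, and the trace has degree at most $M$ in $z^N$. By (F1),
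$$L_N(t;r)=\max\Big\{\max_k\big(\tfrac1N\log|T_k(t)|+kr\big),\ \tfrac12\big(\log|t_M\kappa^{-M}|+Mr\big)\Big\}+O(1/N),\tag{16}$$
uniformly in $t$ and $r$.

The last entry of the maximum exceeds $E(r)$ by at most $\frac12(\log|t_M|-H_M)\le G_N(t)$. So
$$L_N(t;r)-E(r)\le G_N(t)+O(1/N)\quad\text{for all }r.\tag{17}$$
By Proposition 1(b), equality holds in (17), up to $O(1/N)$, at one of the corners.

Next, replace the constant term of $t(z)$ by $t_0$, and the entry $-1$ of $B(z)$ by $-t_0$. The cocycle becomes linear in $(t_0,t)$, so multiplying this vector by $s$ adds $\log|s|$ to both $L$ and $L_N$.

On the unit sphere $L$ is finite. Indeed, the upper left entry of $B_n(z)$ equals $t_0^n$ at $z=0$, so $L\ge\log|t_0|$ by Jensen's inequality. If $t_0=0$, this entry is $\prod_jt(q^jz)$, so $L$ is at least the mean of $\log|t(z)|$.

The continuity theorem and the compactness of the sphere now show that $L_N(\cdot\,;r)\to L(\cdot\,;r)$ uniformly on $\mathbb C^M$. They also show that $L(t;r)-\log^+|t|$ is bounded. Together with (17), this proves the assertions about $G$ and $K$.

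By (F3), $\mu_N=(dd^cG_N)^M$ is $N^{-M}$ times the pull-back by $T$ of the Haar measure on the torus
$$\mathbb T_N=\{c\in\mathbb C^M:\ |c_k|=e^{NH_k}\}.$$
These probability measures have uniformly bounded supports and converge weakly to $\mu$. On $\operatorname{supp}\mu_N$, formula (16) reads $L_N=E+O(1/N)$. Every point of $\operatorname{supp}\mu$ is a limit of such points, which gives the last assertion. ∎

### 3.3. Distribution of the eigenvalues

Fix $\kappa$ and the moduli $|u_m|,|w_m|$. Let $\varphi$ denote the phases of the $u_m,w_m$, and let $d\varphi$ be the Haar probability measure on them. Let $\nu_{N,\varphi}$ be the normalized counting measure of the joint eigenvalues of the chain at $q_N$.

**Proposition 6.** *Every neighbourhood of $K$ contains $\operatorname{supp}\nu_{N,\varphi}$ for all large $N$ and all $\varphi$. For every continuous function $f$,*
$$\lim_{N\to\infty}\int\Big|\int f\,d\nu_{N,\varphi}-\int f\,d\mu\Big|\,d\varphi=0 .$$

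*Proof.* We have $|h_k(a,b)|\le Ce^{NH_k}$. By Proposition 4, $G_N\le C/N$ at all joint eigenvalues. Proposition 5 then gives the first assertion.

Regard $h$, through (14), as a polynomial map in the $2M$ variables $u_m^N,w_m^N$. Its degree is at most $2M$. Let $R\ne0$ be a polynomial of degree at most $D$ on $\mathbb C^M$, and let $\langle\log|R|\rangle$ be the mean over $\mathbb T_N$. We claim that, uniformly in $R$,
$$\max_\varphi\log|R\circ h|\le\langle\log|R|\rangle+CD,\qquad\int\log|R\circ h|\,d\varphi\ge\langle\log|R|\rangle-o(N)D.\tag{18}$$
The first inequality follows from (F1) and the bound on $h_k$.

For the second, fix $\delta>0$. Choose $\xi'$ as in Proposition 1(c) with $\|\xi'-\xi\|_\infty\le\delta$, and let $\mathbb T_N'$ be the corresponding torus. Let $m_k$ be the term of $h_k$ given by the matching $\Gamma_k$ of $\xi'$.

Take $c\in\mathbb T'_N$. The exponents of the $m_k$ are independent. So there is a point $x$ with logarithmic moduli $N\xi'$ and $m_k(x)=c_k$ for all $k$. For the same reason there is a real matrix $\Psi$, independent of $N$, such that $m_k(xe^{\Psi s})=c_ke^{s_k}$ for $s\in\mathbb C^M$. Products and exponentials are taken here coordinatewise.

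For $|s|\le1$ the other terms of $h_k$ are exponentially smaller than $m_k$. Thus
$$h_k(xe^{\Psi s})=c_k\exp\big(s_k+\epsilon_k(s)\big),$$
where $\epsilon$ is continuous and tends to zero uniformly as $N\to\infty$. By Brouwer's theorem, the equation $s=-\epsilon(s)$ has a solution for large $N$. So every point of $\mathbb T'_N$ is a value of $h$ at a point whose logarithmic moduli are within $2\delta N$ of $N\xi$. Now (F1) gives, with $C$ independent of $\delta$,
$$\langle\log|R|\rangle\le\log\max_{\mathbb T'_N}|R|+C\delta ND\le\int\log|R\circ h|\,d\varphi+C(\delta N+1)D .$$
This proves (18).

Let $P\neq0$ be a polynomial of degree at most $d$, and put $R(c)=\prod_{T(t)=c}P(t)$. This is a nonzero entire function. By the growth of $T$, it is a polynomial of degree at most $dN^{M-1}$. Dividing (18) by $N^M$ and using Proposition 4, we get
$$\max_\varphi\int v\,d\nu_{N,\varphi}\le\int v\,d\mu_N+o(1),\qquad\iint v\,d\nu_{N,\varphi}\,d\varphi\ge\int v\,d\mu_N-o(1)\tag{19}$$
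for $v=\log|P|$. The errors depend on $P$ only through $d$.

For a vector of polynomials $\vec P$, the mean of $\log|e\cdot\vec P|$ over complex unit vectors $e$ is $\log\|\vec P\|$ plus a constant. So (19) holds for $v=\log\|\vec P\|$. By (F2) it holds for every continuous plurisubharmonic $v$.

For such $v$ we may replace $\mu_N$ by $\mu$. The uniform upper bound and the lower bound for the mean then imply convergence in $L^1(d\varphi)$. Differences of such functions are dense among the continuous real functions on a ball. ∎

## 4. The isospectrality problem

Spectra of non-normal operators are not continuous in general, so one cannot simply pass to the limit in Proposition 6. The limit yields an inequality, and Proposition 3 turns it into an equality.

**Proposition 7.** *Let $q$ be irrational and $M\ge2$. Let $\kappa,u_m,w_m$ be arbitrary nonzero complex numbers. Then*
$$\Sigma=\{t\in\mathbb C^M:\ L(t;r)\le E(r)\text{ at the corners of }E\}=K,\qquad\nu=(dd^cG)^M .$$
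*The function $G$ is the extremal function of $K$, so $\nu$ is the equilibrium measure of $\Sigma$. For two chains with the same $M,q,\kappa$, the following are equivalent:*

1. *the joint spectra $\Sigma$ coincide;*
2. *the densities of states $\nu$ coincide;*
3. *the tropical Hamiltonians $H_1,\dots,H_M$ coincide.*

*Proof.* Let $P$ be a polynomial. Write $\mathbf P=P(\mathbf t)$ at $q$, and write $\mathbf P_{N,\varphi}$ for the corresponding matrix at $q_N$. For $\varepsilon>0$,
$$\iint\log|P|\,d\nu_{N,\varphi}\,d\varphi\le\frac1{2N^M}\int\operatorname{Tr}\log\big(\mathbf P_{N,\varphi}^*\mathbf P_{N,\varphi}+\varepsilon\big)\,d\varphi .$$
Integration over $\varphi$ kills every nontrivial Weyl monomial, just as $\tau$ does. Hence the averaged moments of $\mathbf P^*_{N,\varphi}\mathbf P_{N,\varphi}$ converge to those of $\mathbf P^*\mathbf P$. The norms are uniformly bounded, so the right side tends to $\frac12\tau(\log(\mathbf P^*\mathbf P+\varepsilon))$. Letting $\varepsilon\to0$ and using (8), we find
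$$\limsup_{N\to\infty}\iint\log|P|\,d\nu_{N,\varphi}\,d\varphi\le\int\log|P|\,d\nu .$$
Apply this to $P=e\cdot\vec P$ and average over $e$. The integrands are uniformly bounded above, so Fatou's lemma applies. With Proposition 6 and (F2) we obtain
$$\int v\,d\nu\ge\int v\,d\mu\tag{20}$$
for all continuous plurisubharmonic $v$. Decreasing regularization extends (20) to all plurisubharmonic $v$.

Both measures are supported in $K=\{G=0\}$, by (8) and Propositions 3 and 5. Let $f$ be a continuous real function with compact support. For $\varepsilon>0$, let $G_\varepsilon$ be the largest plurisubharmonic minorant of $G+\varepsilon f$, and put $\mu_\varepsilon=(dd^cG_\varepsilon)^M$. Then $|G_\varepsilon-G|\le\varepsilon\max|f|$, and
$$\varepsilon\int f\,d\nu\ \ge\int G_\varepsilon\,d\nu\ \ge\int(G_\varepsilon-G)\,d\mu\ \ge\int(G_\varepsilon-G)\,d\mu_\varepsilon=\varepsilon\int f\,d\mu_\varepsilon .$$
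The first step uses $G=0$ on $\operatorname{supp}\nu$. The second uses (20) and $G=0$ on $\operatorname{supp}\mu$. The last two are (F4).

As $\varepsilon\to0$, we have $\mu_\varepsilon\to\mu$ by (F3). Hence $\int f\,d\nu\ge\int f\,d\mu$. Replacing $f$ by $-f$ gives $\nu=\mu$.

By (F5), every plurisubharmonic $v\le\log^+|t|+O(1)$ which is nonpositive on $\operatorname{supp}\mu$ satisfies $v\le G$. So $G$ is the extremal function of $K$. In particular, for $t\in K$ and any polynomial $P$,
$$|P(t)|\le\max_{\operatorname{supp}\mu}|P|=\max_{\operatorname{supp}\nu}|P|\le\|P(\mathbf t)\| .$$
Thus $K\subset\Sigma$, and Proposition 3 gives equality.

Finally, the $H_k$ determine $E$, and hence $G$, $K$ and $\mu$. Conversely, Proposition 5 gives
$$E(r)=\max_{t\in\Sigma}L(t;r)=\int L(t;r)\,d\nu(t),$$
and $E$ determines the $H_k$ by Proposition 1(b). ∎

In particular, the spectral radius of any $P(\mathbf t)$ is $\max_K|P|$. Its Fuglede–Kadison determinant is $\exp\int\log|P|\,(dd^cG)^M$.

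## 5. The homogeneous chain

In this section $|u_m|=|w_m|=1$ for the initial chain, $q$ is irrational and $\alpha=\log|\kappa|$.

### 5.1. The isospectral family

By cyclic symmetry, the maximum in Proposition 1(a) is attained at constant $i_m,j_m$. Hence
$$E(r)=M\max(0,\ r/2,\ r+\alpha).$$
Since $L\ge0$, Proposition 7 gives
$$\Sigma=\begin{cases}\{t:\ L(t;-\alpha)=0\},&|\kappa|\ge1,\\[2pt] \{t:\ L(t;0)=0,\ \ L(t;-2\alpha)\le-M\alpha\},&|\kappa|<1 .\end{cases}\tag{21}$$

For $|\kappa|\ge1$ we have $H_k=k\alpha$. Another chain has these values if and only if all its weights (5) are at most $\alpha$ and $\sum\alpha_m=M\alpha$. So the chains isospectral to the homogeneous one are exactly those with
$$|u_mw_m|=1,\qquad|u_mw_{m+1}|\le|\kappa|\qquad\text{for all }m .\tag{22}$$
For $|\kappa|>1$ their weights fill the $(M-1)$-dimensional simplex $\beta_m\le\alpha$, $\sum\beta_m=0$. This simplex plays the role of the solitonic family of [3].

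### 5.2. Approximate joint eigenvalues

The operator $\mathbf t_M$ is $|\kappa|^M$ times a unitary. This turns out to be the only difference between $\Sigma$ and $\Sigma_{\rm ap}$.

**Proposition 8.** *For the homogeneous chain with any $\kappa\ne0$, and for every chain (22) with $|\kappa|\ge1$,*
$$\Sigma_{\rm ap}=\Sigma\cap\{|t_M|=|\kappa|^M\},$$
*where $\Sigma$ is given by (21).*

*Proof.* Only the inclusion $\supset$ needs an argument. Take $t$ in the right side and put $c=T(t)$ at $q_N$. By Proposition 5, $|c_k|\le e^{NH_k+o(N)}$. Also $|c_M|=|\kappa|^{NM}$, so $\zeta=(-1)^{(N-1)M}\kappa^{-NM}c_M$ has modulus one. We will find $a,b$ with
$$h(a,b)=c,\qquad\prod_m b_m=\zeta,\qquad|a_m|=e^{N\alpha_m+o(N)},\qquad|b_m|=e^{N\beta_m+o(N)} .\tag{23}$$

Suppose this is done. The condition on $\prod b_m$ allows us to solve (14) for inhomogeneities whose moduli tend to the given ones. By Proposition 4, the resulting $N$-state chain has a unit joint eigenvector with eigenvalue $t$.

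Along a subsequence, the expectations of all Weyl monomials in these vectors converge. The limit is a positive functional on the Weyl algebra at $q$, and hence a state of $\mathcal A$. It vanishes on $\sum_k(\mathbf t_k-t_k)^*(\mathbf t_k-t_k)$. Therefore $t\in\Sigma_{\rm ap}$.

*The case $|\kappa|\ge1$.* We argue as in Friedland's solution of the inverse eigenvalue problem [20]. Each $h_k$ is homogeneous of degree $k$, and $h(a,0)=0$ only for $a=0$. By compactness,
$$|a|\le C\max\big(|b|,\ \max_k|h_k(a,b)|^{1/k}\big).$$
Fix $b$ with $|b_m|=e^{N\beta_m}$ and $\prod b_m=\zeta$. The polynomial map $a\mapsto h(a,b)$ is proper, hence surjective. Any solution of $h(a,b)=c$ has $|a_m|\le e^{N\alpha+o(N)}$. Since $|\prod a_m|=e^{NM\alpha}$, this gives (23).

*The case $|\kappa|<1$.* Put $n=\lfloor M/2\rfloor$ and $\eta=|\kappa|^N$. For $k\le n$ we have $H_k=0$ and $H_{M-k}=(M-2k)\alpha$. Set
$$a=\eta\tilde a,\qquad b_m'=\frac{b_m}{\tilde a_m\tilde a_{m+1}},\qquad\chi=\frac{c_M}{\eta^M},\qquad c'_k=\frac{\eta^{2k}c_{M-k}}{c_M}.$$
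Then $|\chi|=1$, and $|c_k|,|c_k'|\le e^{o(N)}$ for $k\le n$.

In a matching, exchange the uncovered ring vertices with those covered by pendant edges. This gives the identity
$$h_{M-k}(a,b)=\Big(\prod_m a_m\Big)\,h_k\Big(\frac1{a_m},\ \frac{b_m}{a_ma_{m+1}}\Big).$$
So the equations in (23) are the case $s=\eta$ of the system
$$\prod\tilde a_m=\chi,\quad\prod b_m=\zeta,\quad h_k(s\tilde a,b)=c_k,\quad h_k(s/\tilde a,b')=c'_k\qquad(1\le k\le n).\tag{24}$$
For even $M$, the two equations with $k=n$ are equivalent for all $s$, given the first equation. So for either parity (24) amounts to $M+1$ equations.

Consider the map $\Phi(b)=(h_1(0,b),\dots,h_n(0,b),\prod b_m)$. Its zero cone has codimension $n+1$. Indeed, on the subspace of $\{b_M=0\}$ with coordinates $b_1,b_3,\dots,b_{2n-1}$, the $h_k$ are elementary symmetric functions and vanish together only at the origin. The other hyperplanes $b_m=0$ are treated by cyclic symmetry.

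Choose a subspace $W$ of dimension $n+1$ which meets this cone only at $0$. On $W$ the map $\Phi$ is proper and surjective, and
$$|b|\le C(1+|\Phi(b)|).\tag{25}$$

We first solve (24) at $s=0$. Choose $b,b'\in W$ with
$$\Phi(b)=(c_1,\dots,c_n,\zeta),\qquad\Phi(b')=(c'_1,\dots,c'_n,\zeta/\chi^2).$$
It remains to solve $\tilde a_m\tilde a_{m+1}=b_m/b'_m$ with $\prod\tilde a_m=\chi$.

- For odd $M$ there are two solutions $\pm\tilde a$, and one of them has product $\chi$.
- For even $M$, let $b_o,b_e$ be the products of the $b_m$ over odd and even $m$. The pairs $\{b_o,b_e\}$ and $\{\chi b'_o,\chi b'_e\}$ have the same sum and product. After a cyclic shift of $b'$ if necessary, $b_o/b'_o=b_e/b_e'=\chi$. There is then a solution with $\tilde a_1=1$.

Let $W'$ be $W$, shifted in the same way as $b'$. Add to (24) the conditions $b\in W$, $b'\in W'$ and, for even $M$, $\tilde a_1=1$. These are $M-1$ further equations. In total there are $2M$ equations for the $2M+1$ unknowns $(\tilde a,b,s)\in(\mathbb C^*)^{2M}\times\mathbb C$.

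Let $\rho=C'(1+\max_{k\le n}(|c_k|+|c'_k|))=e^{o(N)}$, with a large constant $C'$. Let $\mathcal Z$ be the set of solutions with $|s|<2\eta$ and $|b|,|b'|<\rho$. It is nonempty and has dimension at least one at each point.

On $\mathcal Z$ the products of the $b_m$ and of the $b'_m$ have modulus one, and each $\tilde a_m^2$ is a Laurent monomial in $b,b'$. So all $b_m^{\pm1}$ and $\tilde a_m^{\pm1}$ are bounded by $\rho^C$. The terms of (24) containing $s$ are therefore $O(\eta\rho^C)=o(1)$. For large $N$, (25) improves the bound to $|b|,|b'|\le\rho/2$.

Consequently the projection of $\mathcal Z$ to the disc $|s|<2\eta$ is proper. Its fibres are compact analytic subsets of affine space, hence finite. By the proper mapping theorem its image is the whole disc. A point over $s=\eta$ gives (23). ∎

## 6. Discussion

At a root of unity the spectrum of the chain is governed by the classical Hamiltonians of the $N$th powers of the Weyl elements. We have shown that at every other point of the unit circle the tropical Hamiltonians take their place. The reason is the subexponential growth of Gaussian binomials, which reduces the norm estimate for the fused transfer matrix to a linear programme. The periodicity condition on the solutions of Baxter's equation is replaced by finitely many inequalities for its Lyapunov exponents.

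Three questions are left open. First, we construct no similarity operators between isospectral chains at irrational $q$, and we do not claim that bounded ones exist. Second, $\Sigma$ and $\nu$ are found for all chains, but $\Sigma_{\rm ap}$ only for those of Proposition 8. Third, the convergence in Proposition 6 is in the mean over the phases. We do not know whether it holds for every prescribed choice of phases.

## Appendix A. Matchings

Here we prove Proposition 1. We identify a matching with its indicator vector on the edges. Let $\gamma$ be the vector equal to $\frac12$ on the ring and to $0$ on the pendant edges.

*Proof of (a).* The constraints define the fractional matching polytope. By Balinski's theorem [21, Ch. 30], its vertices have entries $0,\frac12,1$, and the edges with entry $\frac12$ form disjoint odd cycles. The only cycle of our graph is the ring. So every vertex is a matching or $\gamma$. All these vectors are feasible, and the maximum of their values is (6). ∎

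*Proof of (b).* The symmetric difference of matchings of sizes $k-1$ and $k+1$ has a path component with one more edge from the larger matching. Exchange along this path gives two matchings of size $k$. Hence $H_{k-1}+H_{k+1}\le2H_k$.

So each $k$ maximizes $H_j+jr$ on a nonempty closed interval of $r$, and these intervals are ordered by $k$. It suffices to find a point of the $k$th interval at which the last term of (6) does not exceed $H_k+kr$. Indeed, a supporting line of $E$ which touches it must touch it at a corner.

For even $M$, the vector $\gamma$ is the mean of two matchings, and there is nothing to prove. Let $M=2n+1$. Suppose that the last term of (6) exceeds all the others exactly on a nonempty interval $(r_-,r_+)$.

Let $\Pi_m$ be the matching of $n$ ring edges which misses the vertex $m$. For any matching $\Gamma$,
$$\Gamma-\gamma=\sum_{m\text{ not covered by }\Gamma}(\Pi_m-\gamma)+\sum_{m:\ a_m\in\Gamma}\big(\Pi_m\cup\{a_m\}-\gamma\big).$$
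Indeed, the two sides have the same pendant entries and the same sums at the ring vertices. On an odd ring these data determine a vector.

At $r=r_-$, both $\gamma$ and some matching $\Gamma$ of size less than $M/2$ are optimal in (a). Every bracket on the right has nonpositive value, so each bracket that occurs has value zero. Comparison of sizes shows that the first sum is not empty. Thus some $\Pi_m$ is optimal, and $r_-$ lies in the $n$th interval. In the same way, $r_+$ lies in the $(n+1)$st interval. So each of the ordered intervals has a point outside $(r_-,r_+)$. ∎

*Proof of (c).* The vector with entries $i_m$ on $a_m$ and $j_m$ on $b_m$ gives the monomial $\prod_m u_m^{i_m+j_m}w_m^{i_m+j_{m-1}}$. The kernel of the map to the exponents is spanned by $\Gamma_M-2\gamma$, where $\Gamma_M$ consists of all pendant edges.

No matching contains the whole ring. So different matchings have different exponents, and their weights can agree only on a hyperplane. Outside these hyperplanes the $\Gamma_k$ are unique.

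Exchange along a path component of $\Gamma_{k-1}\triangle\Gamma_k$ which has one more edge from $\Gamma_k$. This gives matchings of sizes $k$ and $k-1$ with the same total weight, so both are optimal. By uniqueness, the path is the whole symmetric difference. Hence the vertex sums of $\Gamma_k-\Gamma_{k-1}$ equal $1$ at two newly covered vertices and $0$ elsewhere. These pairs of vertices are disjoint for different $k$. So $\Gamma_1,\dots,\Gamma_M$ are linearly independent.

If their exponents were dependent, the description of the kernel would give $\gamma=\sum_kd_k(\Gamma_k-\Gamma_{k-1})$ with real $d_k$. The vertex sums of $\gamma$ are $0$ or $1$, so each $d_k$ would be $0$ or $1$. Then $\gamma$ would have integer entries, a contradiction. ∎

## Appendix B. Quoted facts from pluripotential theory

Let $\mathcal L^+$ be the class of plurisubharmonic functions $v$ on $\mathbb C^M$ with $v-\log^+|t|$ bounded. The extremal function of a compact set is the supremum of the plurisubharmonic functions $v\le\log^+|t|+O(1)$ which are nonpositive on the set. When this function is continuous, its Monge–Ampère measure is the equilibrium measure of the set.

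**(F1)** (Mahler [22]; Bernstein's inequality.) Let $F\neq0$ be a polynomial of degree at most $D$ in $n$ variables. On a torus $\{|x_j|=\rho_j\}$, the maximum of $\log|F|$ exceeds its mean by at most $nD\log2$. If each $\log\rho_j$ changes by at most $\delta$, the maximum changes by at most $D\delta$.

**(F2)** (Bremermann [23], combined with Taylor approximation.) On any closed ball, a continuous plurisubharmonic function on $\mathbb C^M$ is a uniform limit of functions $c\log\|\vec P\|$. Here $c>0$, and $\vec P$ is a vector of polynomials without common zeros on the ball.

**(F3)** [24, 25] Normalize $dd^c$ so that $(dd^c\log\max(1,|t_1|,\dots,|t_M|))^M$ is the Haar probability measure on the unit torus. Then $(dd^cv)^M$ has mass one for $v\in\mathcal L^+$. On locally bounded plurisubharmonic functions, this operator is weakly continuous under locally uniform convergence. It commutes with pull-back by finite holomorphic maps.

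**(F4)** [18, 25] For $v,v'\in\mathcal L^+$,
$$\int(v-v')\,(dd^cv')^M\ge\int(v-v')\,(dd^cv)^M .$$
Let $\psi$ be continuous, with $\psi-\log^+|t|$ bounded. Then its largest plurisubharmonic minorant $v$ belongs to $\mathcal L^+$, and $(dd^cv)^M$ is carried by $\{v=\psi\}$.

**(F5)** (Domination principle [24].) Let $v\le\log^+|t|+O(1)$ be plurisubharmonic and let $v'\in\mathcal L^+$. If $v\le v'$ on the support of $(dd^cv')^M$, then $v\le v'$ everywhere.
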